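\documentclass[aps,prd,10pt,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cM{{\cal M}}
\def\cJ{{\cal J}}
\def\cE{{\cal E}}
\def\cD{{\cal D}}

\begin{document}

\title{Nonlinear absorption of particles by the rotating BTZ black hole\\
and weak cosmic censorship in AdS spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We carry out the attempt to overspin a BTZ black hole with particles in the full nonlinear theory.
The particles form an axisymmetric, rotating, self-gravitating collisionless cloud of arbitrary
total mass. They may be massive, or massless and ingoing, and the initial black hole may be extremal.
We prove that the Einstein-Vlasov equations have a unique smooth solution outside the black hole
for all time, so that no naked singularity forms.
The entire cloud is swallowed in finite advanced time, after which the exterior is exactly a
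subextremal BTZ solution.
Its distance from extremality is bounded below in proportion to the number of particles,
which is the optimal rate.
The capture time stays bounded as the cloud is made thinner and as extremality is approached.
\end{abstract}

\maketitle

\section{Introduction}

The weak cosmic censorship conjecture (wCCC) asserts that the singularities of gravitational
collapse are generically hidden from far away observers~\cite{Penrose}.
Wald tested it by asking whether a particle could push an extremal black hole beyond its maximal
spin or charge, and found that it could not~\cite{Wald}.
Near-extremal black holes appeared to be more vulnerable~\cite{Hubeny,JS}, until Sorce and Wald
showed that second order effects protect them~\cite{SW}.
These arguments are perturbative, and they take for granted that the spacetime settles down to a
stationary solution.

Rocha and Cardoso~\cite{RC} took the experiment to anti-de Sitter (AdS) spacetime.
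They solved the linearized Einstein equations for a ring of test particles around the
Ba\~nados-Teitelboim-Zanelli (BTZ) black hole~\cite{BTZ}, and found that the mass $M$ and angular
momentum $J$ are shifted by the conserved quantities of the geodesics.
They deduced that null particles sent from infinity cannot overspin the black hole, and that
massive test particles cannot overspin an extremal one.
The near-extremal case was questioned in Ref.~\cite{Duztas} and settled at second order in
Ref.~\cite{CLN}. Rotating thin shells were studied in Ref.~\cite{MOP}.

The strongest nonperturbative results use spinors and require no symmetry.
Under the dominant energy condition, Chru\'sciel, Cong, Qu\'eau and Wutte bounded the angular
momentum of initial data by their mass~\cite{CCQW}.
McSharry, Reall and Santos obtained a quasilocal bound and used it to prove that a black hole with a
trapped circle cannot become extremal BTZ in finite time~\cite{MRS}.
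These theorems constrain the charges on a regular hypersurface.
They do not decide whether the evolution stays regular, whether the matter is absorbed, or what the
final state is. For instance, the exclusion in Ref.~\cite{MRS} of an asymptotic approach to
extremality rests on an assumed decay rate.

On the dynamical side, Cicortas proved the wCCC for a circularly symmetric scalar field in three
dimensions~\cite{Cicortas}, a model which has no rotation.
For spherical collisionless matter in four dimensions, a trapped surface implies that null infinity
is complete~\cite{Dafermos,DR}, and special classes of data are known to collapse~\cite{AKR,AR}.
In that setting the matter need not be absorbed, since static shells can surround the black
hole~\cite{GRS}.

In this article we solve the problem of Ref.~\cite{RC} with exact back-reaction.
We keep its $U(1)$ symmetry and replace the test ring by a smooth, compactly supported, rotating
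cloud of collisionless particles, with no smallness assumption.
For all the initial data described in Sec.~\ref{sec:data} we prove the following, in units where
the AdS radius is one.
\begin{itemize}
\item[(i)] The solution outside the black hole is unique and smooth for all time, and conformal
infinity is future complete.
\item[(ii)] The total charges satisfy $M-|J|\geq cN$, where $N$ is the number of particles.
\item[(iii)] Every particle is captured by a finite advanced time $v_*$. From then on the exterior
is exactly the BTZ solution with charges $M$ and $J$.
\end{itemize}
The constants $c>0$ and $v_*$ depend only on the bounds~\eqref{eq:size} on the size of the data.
They are independent of the density of the cloud and of how close the initial black hole is to
extremality.
Statement (ii) is a quantitative form, for this matter model, of the inequalities of
Refs.~\cite{CCQW,MRS}.
Statements (i) and (iii) are the main results. To our knowledge, the outcome of a Wald-type
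experiment on a rotating black hole has not previously been derived for smooth matter of
unrestricted amplitude.

We work in ingoing null coordinates, as Andr\'easson and Rein did in spherical symmetry~\cite{AR},
and use the quasilocal charges of Refs.~\cite{GBD,Kinoshita}.
It is known that massive test particles always fall into a BTZ black hole~\cite{FGS,CMP}.
The difficulty with a heavy cloud is that its inner layers might hover near an almost degenerate
horizon, at an ever growing redshift.
Two estimates exclude this.
The first limits the proper time that a particle can spend where the quasilocal charges are
subextremal.
The second shows that the redshift of every layer is controlled by the total mass.

The paper is organized as follows.
Section~\ref{sec:prelim} describes the geometry, the matter and the initial data.
In Sec.~\ref{sec:evol} we reduce the field equations and prove (i).
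Statements (ii) and (iii) are proved in Sec.~\ref{sec:spin}.
Local existence and the consistency of the reduced equations are treated in the Appendix.

\section{Preliminaries\label{sec:prelim}}

\subsection{Axisymmetric solutions in ingoing coordinates}

We set the AdS radius and $8G_N$ equal to one, so the Einstein equations are
$G_{\mu\nu}-g_{\mu\nu}=\pi T_{\mu\nu}$. On the region $v\geq0$, $r\geq r_0>0$ we write
\be
ds^2=-e^{2\beta}F\,dv^2+2e^{\beta}dv\,dr+r^2(d\phi-\omega\,dv)^2\,,
\label{eq:metric}
\ee
where $\beta$, $F$ and $\omega$ depend on $(v,r)$, and $\beta,\omega\to0$ as $r\to\infty$.
The quasilocal angular momentum and mass are~\cite{GBD,Kinoshita}
\be
\cJ=-r^3e^{-\beta}\partial_r\omega\,,\qquad \cM=r^2+j^2-F\,,\qquad
\text{where}\quad j\equiv\frac{\cJ}{2r}\,.
\ee
We shall often use the combinations
\be
\cM_\pm\equiv\cM\pm\cJ=(r\pm j)^2-F\,,\qquad \Delta\equiv\cM-|\cJ|=(r-|j|)^2-F\,.
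\label{eq:Mpm}
\ee

The first two terms of~\eqref{eq:metric} define a metric $h_{AB}$ on the $(v,r)$ plane, with
connection $\nabla_A$ and volume form $\epsilon_{vr}=e^\beta$. Note that $F=\nabla^Ar\nabla_Ar$.
Indices $A,B$ on spacetime tensors refer to the vectors $\partial_v+\omega\partial_\phi$ and
$\partial_r$, which are orthogonal to the circles.
The standard Kaluza-Klein formulas give
\be
G_{AB}=\frac{h_{AB}\nabla^2r-\nabla_A\nabla_Br}{r}+\frac{j^2}{r^2}h_{AB}\,,\qquad
G_{A\phi}=-\frac{1}{2r}\epsilon_{AB}\nabla^B\cJ\,.
\label{eq:KK}
\ee
The remaining component will be handled by the Bianchi identity.

\subsection{The BTZ black hole}

The BTZ solution has constant charges $\cM=M$, $\cJ=J$, and
\be
\beta=0\,,\qquad\omega=\frac{J}{2r^2}\,,\qquad F=F_{M,J}(r)\equiv r^2-M+\frac{J^2}{4r^2}\,.
\ee
It describes a black hole when $M>0$ and $|J|\leq M$. In that case, with $D=\sqrt{M^2-J^2}$,
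\be
F_{M,J}=\frac{(2r^2-M)^2-D^2}{4r^2}\,,
\label{eq:FBTZ}
\ee
and the horizons lie at $2r_\pm^2=M\pm D$. The extremal solutions have $D=0$.
The increasing function
\be
k(r)\equiv 2r-\frac{M}{r}
\label{eq:k}
\ee
will play an important role. Its value at $r_+$ is the surface gravity.

\subsection{The stress-energy tensor}

Consider a geodesic with momentum $p^\mu=dx^\mu/d\tau$, rest mass $m\geq0$ and conserved angular
momentum $L=p_\phi$. Dots denote $d/d\tau$ and primes denote $d/dv$ along it. We define
\be
u=\dot v>0\,,\qquad P=p_r=e^\beta u\,,\qquad\lambda=\frac Lr\,,\qquad
\mu^2=m^2+\lambda^2\,,\qquad z=j+\frac{\lambda}{P}\,,
\ee
and $\cE=-e^{-\beta}p\cdot(\partial_v+\omega\partial_\phi)$.
The mass shell condition $h^{AB}p_Ap_B=-\mu^2$ yields
\be
\cE=\frac12\left(FP+\frac{\mu^2}{P}\right),\qquad
\dot r=\frac12\left(FP-\frac{\mu^2}{P}\right),\qquad \cE^2=\dot r^2+F\mu^2\,.
\label{eq:shell}
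\ee
We also set
\be
E=\cE+j\lambda\,.
\ee
On a BTZ background $E$ is the Killing energy $-p\cdot\partial_v$ used in Ref.~\cite{RC}.

The labels $(m,L)$ are distributed according to a finite positive measure $\nu$, whose support is
compact and excludes $(0,0)$. A single species with a single value of $L$ is allowed.
The number of particles in an element of phase space is $dN=f\,dr\,dP\,d\nu$, where
$f(v,r,u,m,L)\geq0$ is constant along geodesics.
We require $f$ to be smooth in $(v,r,u)$, with derivatives jointly continuous in all the variables.
On compact intervals of $v$ its support must be compact in $r\geq r_0$, $u>0$.

Square brackets will be reserved for momentum integrals at fixed $(v,r)$. In this notation
\be
[X]\equiv\int Xf\,dP\,d\nu=e^\beta\int Xf\,du\,d\nu\,,\qquad
T_{\mu\nu}=\frac{1}{2\pi r}\left[\frac{p_\mu p_\nu}{P}\right].
\label{eq:T}
\ee
With $v$ as time, the motion in $(r,P)$ is generated by the Hamiltonian $H=e^\beta\cE+\omega L$.
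Hence the flow preserves $dN$, and any phase space function $X$ obeys
\be
\partial_v[X]+\partial_r[Xr']=[X']\,.
\label{eq:moment}
\ee

\subsection{Initial data\label{sec:data}}

We start from a BTZ black hole with $M_0>0$ and $|J_0|\leq M_0$, and choose $r_0>0$ with
\be
F_{M_0,J_0}(r_0)\leq0\,.
\label{eq:trapped}
\ee
For example, $r_0$ may be its horizon radius.
On the cone $v=0$ we impose $\cM=M_0$ and $\cJ=J_0$ at $r_0$, and we prescribe a distribution $f_0$
with total particle number $N>0$.
Equations~\eqref{eq:radial} below then determine the metric on the cone, and in particular the
charges $M$ and $J$ outside the cloud.
By a particle we mean a geodesic issuing from the support of $f_0$, followed for as long as it
remains in $r\geq r_0$.

Our one further assumption is that every particle initially has
\be
m>0\qquad\text{or}\qquad\dot r<0\,.
\label{eq:admissible}
\ee
Thus massive particles may move in any direction, while massless ones are thrown inwards.
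A condition of this kind is needed even for test particles. Outgoing light rays can reach infinity,
and for $J=M$ the null geodesics with $L=E$ remain at constant radius forever.

By compactness there is a number $B\geq1$ such that
\be
\frac1B\leq r_0\leq r\leq B\,,\qquad \frac1B\leq u\leq B\,,\qquad\frac1B\leq m+|L|\leq B\,,\qquad
\max(m,-\dot r)\geq\frac1B\,,\qquad M_0,N\leq B
\label{eq:size}
\ee
on the support of $f_0$.
Unless stated otherwise, $C$ and $c$ denote positive constants which depend only on $B$ and may
change from line to line.
No pointwise bound on $f_0$ enters~\eqref{eq:size}, so the estimates are uniform for arbitrarily
thin rings.

\section{Nonlinear evolution equations for BTZ\label{sec:evol}}

\subsection{The reduced system}

Let $q_A=\epsilon_{AB}p^B$. Then $q_Adx^A=-P(dr-r'dv)$, $q^A\nabla_Ar=-\cE$ and
$q_Aq_B=p_Ap_B+\mu^2h_{AB}$.
By~\eqref{eq:KK} and~\eqref{eq:T}, the $\{AB\}$ and $\{A\phi\}$ Einstein equations are equivalent to
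\be
\nabla_A\nabla_Br=\frac{r^2-j^2}{r}h_{AB}-\frac12\left[\frac{q_Aq_B}{P}\right],\qquad
d\cJ=[L]\,dr-[Lr']\,dv\,.
\label{eq:hessian}
\ee
The $\{rr\}$ component of the first equation, the radial component of the second, and the trace of
the first are
\be
\partial_r\beta=\frac12[P]\,,\qquad\partial_r\cJ=[L]\,,\qquad
\partial_r(e^\beta F)=e^\beta\left(\frac{2(r^2-j^2)}{r}-\frac12\left[\frac{\mu^2}{P}\right]\right).
\label{eq:radial}
\ee
In particular $\beta\leq0$, and $\beta$ is nondecreasing in $r$. Its equation can be integrated in
two ways,
\be
e^{-2\beta}=1+\int_r^\infty\!\!\int uf\,du\,d\nu\,ds\,,\qquad
e^{-\beta}=1+\frac12\int_r^\infty[u]\,ds\,.
\label{eq:beta}
\ee
Here and below, integrands in $ds$ are evaluated at radius $s$.
Contracting the first equation of~\eqref{eq:hessian} with $2\nabla^Br$ gives $\nabla_AF$, whose
components amount to
\be
\partial_r\cM=[E]\,,\qquad
\partial_vF=[\cE r']=\frac{e^\beta}{4}\left(F^2[P]-\left[\frac{\mu^4}{P^3}\right]\right).
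\label{eq:flux}
\ee
Outside the cloud the metric is therefore of BTZ form, with $M$ and $J$ independent of $v$.

Now introduce
\be
\chi=e^\beta\,\frac{z^2-r^2}{r}\,,\qquad S(v,r)=\frac12\int_r^\infty[P\chi]\,ds\,.
\ee
Using~\eqref{eq:radial} and $L\,\partial_r\omega=-2e^\beta j\lambda/r$, Hamilton's equation
$P'=-\partial_rH$ becomes
\be
P'=P\left(\chi+\frac12r'[P]-\frac12[Pr']\right).
\label{eq:Pprime}
\ee
The last two terms cancel upon integration over momenta, so $[P']=[P\chi]$.
We take $X=P$ in~\eqref{eq:moment} and integrate from $r$ to infinity to obtain
\be
\partial_v\beta=-S-\frac12[Pr']\,.
\label{eq:betav}
\ee
Since $u=e^{-\beta}P$, the equations of motion reduce to
\be
r'=\frac12\left(e^\beta F-\frac{e^{-\beta}\mu^2}{u^2}\right),\qquad u'=(\chi+S)\,u\,.
\label{eq:char}
\ee

The advantage of the variable $u$ is that~\eqref{eq:char} contains the matter only through radial
integrals.
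We show in the Appendix that Eqs.~\eqref{eq:radial} and~\eqref{eq:char} have a unique local smooth
solution, and that it satisfies all the Einstein-Vlasov equations.
We also show that it can be continued as long as $r$, $u$ and $1/u$ remain bounded on the support
of $f$. Until the end of this section we work on its maximal interval of existence.

\subsection{The apparent horizon and the charges}

By~\eqref{eq:flux}, $\partial_vF\leq\frac14e^\beta[P]F^2$.
So if $F\leq0$ at some radius, then $F\leq0$ at that radius at all later times.
By~\eqref{eq:shell}, particles can cross such a radius only inwards.
This applies to $r_0$ because of~\eqref{eq:trapped}. It also shows that the apparent horizon
\be
r_h(v)=\max\{r\geq r_0:\ F(v,r)\leq0\}
\ee
is nondecreasing. We call $r>r_h(v)$ the exterior.
A particle that is not in the exterior at some time never enters it later.

On the initial cone, \eqref{eq:beta} gives $1\leq e^{-\beta}\leq1+B^2/2$, so $c\leq P\leq C$.
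Integrating~\eqref{eq:radial} outwards shows that $\cJ$ and $F$ are bounded on $r_0\leq r\leq B$.
Hence $M$, $|J|$ and the initial values of $|\dot r|$ and $|E|$ are at most $C$.
At later times the region $r\geq r_0$ contains at most $N$ particles.
Thus $|\cJ-J|\leq BN$, and $|\cJ|,|j|\leq C$ everywhere.

From~\eqref{eq:Mpm} and~\eqref{eq:shell} we have $2(E\pm L)+\cM_\pm P=P(r\pm z)^2+m^2/P$.
Combined with $\partial_r\cM_\pm=[E\pm L]$, this gives
\be
\partial_r\left(e^\beta\cM_\pm\right)=\frac{e^\beta}{2}\left[P(r\pm z)^2+\frac{m^2}{P}\right]\geq0\,,
\label{eq:mono}
\ee
which is an elementary counterpart, on a null cone, of the spinor identities used in
Refs.~\cite{CCQW,MRS}.
Since $F\leq0$ at $r_0$, we have $\cM_\pm\geq0$ there, and so $\cM_\pm\geq0$ everywhere.
In the exterior this reads $(r\pm j)^2\geq F>0$.
The functions $r\pm j$ cannot vanish there, and they are positive at large $r$. Therefore
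\be
|j|+\sqrt F\leq r\qquad\text{in the exterior.}
\label{eq:sub}
\ee

Averaging the two signs in~\eqref{eq:mono} and integrating, we find
\be
M-e^\beta\cM\geq\frac12\int_r^\infty e^\beta\left[P(s^2+z^2)\right]ds\,,\qquad\text{while}\qquad
\frac12\int_r^\infty e^\beta[P]\,ds=1-e^\beta\,.
\label{eq:budget}
\ee
At $r_h$ we have $\cM\geq r_h^2$, so these relations imply
\be
r_0^2\leq r_h^2\leq M\,.
\label{eq:rh}
\ee
They also control $S$.
For $s\geq r$ one has $(z^2-s^2)/s\leq(z^2+s^2-2r^2)/r$.
Hence $rS\leq M-e^\beta\cM-2r^2(1-e^\beta)$, that is,
\be
S\leq-k(r)+e^\beta\,\frac{2r^2-\cM}{r}\leq-k(r)+2re^\beta\,.
\label{eq:Sbound}
\ee
We add $\chi$ to the first inequality and use $z^2+r^2-\cM=2E/P-m^2/P^2$.
The result is the redshift estimate
\be
u'\leq-k(r)\,u+\frac{2E}{r}\,.
\label{eq:redshift}
\ee
It holds for every particle, and $k$ is built from the {\em total} mass, however much matter lies
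outside that particle.

\subsection{Radial motion}

The projection of a geodesic to the $(v,r)$ plane satisfies
$r\,p^B\nabla_Bp_A=\lambda^2\nabla_Ar-2j\lambda q_A$.
The matter term in $\nabla_A\nabla_Br$ is negative semidefinite by~\eqref{eq:hessian}. Therefore
\be
r\ddot r\leq-\mu^2(r^2-j^2)+F\lambda^2+2j\lambda\cE\,,
\label{eq:rddot}
\ee
with equality in vacuum.

In the exterior define, for $\gamma\geq|\lambda|$,
\be
Q(\gamma)=r^2\gamma^2-\left(|j|\gamma+\sqrt F|\lambda|\right)^2 .
\ee
Inequality~\eqref{eq:sub} gives two lower bounds,
\be
Q(\gamma)\geq\gamma^2\Delta\,,\qquad Q(\gamma)\geq\frac12\,r\,(r-|j|)(\gamma^2-\lambda^2)\,.
\label{eq:Q}
\ee
For the first, replace $|\lambda|$ by $\gamma$ and use
$r^2-(|j|+\sqrt F)^2=\Delta+2|j|(r-|j|-\sqrt F)$.
For the second, factor the difference of squares. One factor is at least
$(r-|j|)(\gamma-|\lambda|)$ and the other is at least $r(\gamma+|\lambda|)/2$.
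Since $0<\cE\leq\sqrt F\mu+|\dot r|$ in the exterior, \eqref{eq:rddot} implies
\be
\ddot r\leq-\frac{Q(\mu)}{r}+\frac{|\cJ L|}{r^3}\,|\dot r|\,.
\label{eq:force}
\ee

In particular $\ddot r\leq C|\dot r|$.
By Gronwall's inequality, once a particle has $\dot r\leq0$ it keeps $\dot r\leq0$ for as long as it
is in the exterior.
Its motion there consists of at most one rise followed by one fall.

A particle that rises has $m\geq1/B$ by~\eqref{eq:size}.
During the rise, \eqref{eq:Q} and~\eqref{eq:force} give
\be
\frac{d\dot r}{dr}\leq-\frac{m^2(r-|j|)}{2\dot r}+\frac{C}{r^3}\,.
\ee
Dropping the first term shows that $\dot r\leq C$.
Keeping it then shows that $\int(r-|j|)\,dr\leq C$ over the rise, which bounds $r$ because
$|j|\leq C$.
Particles that are not in the exterior have $r\leq\sqrt M$ by~\eqref{eq:rh}.
Consequently there is a constant $R\geq\max(B,\sqrt M)$, depending only on $B$, such that all
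particles stay in $r\leq R$. Over the exterior part of any trajectory,
\be
\dot r\leq C\,,\qquad\int_{\rm ext}|\dot r|\,d\tau=\int_{\rm ext}|r'|\,dv\leq2R\,.
\label{eq:BV}
\ee
It follows that $c\leq\mu\leq C$ for all particles, and that exterior particles have
$\Delta\leq R^2$ and $\cE\leq C+|\dot r|$.

The first bound in~\eqref{eq:Q} now turns~\eqref{eq:force} into $\ddot r\leq-c\Delta+C|\dot r|$.
Since $1/(1+\dot r^2)\geq1-|\dot r|$, we get
\be
\frac{d}{d\tau}\arctan\dot r\leq-c\Delta+C|\dot r|\,.
\ee
Integrating and using~\eqref{eq:BV}, we conclude that every particle obeys
\be
\int_{\rm ext}\frac{\Delta+|\dot r|}{u}\,dv\leq C\,.
\label{eq:proper}
\ee

\subsection{Global existence}

It remains to bound $u$.
On the support of $f$ we have $\chi\geq-Re^\beta$.
By the second relation in~\eqref{eq:budget}, $S\geq-R(1-e^\beta)$, and so $u'\geq-Ru$.

For the upper bound, let $U(v)$ be the largest value of $u$ attained by any particle up to time $v$.
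We have $S\leq M/r$ by~\eqref{eq:Sbound}, $u^2\chi\leq C(u^2+e^{-\beta})$ by the definition of
$\chi$, and $e^{-\beta}\leq1+NU/2$ by~\eqref{eq:beta}.
Hence $(u^2)'\leq C(1+U^2)$ along every particle.
Integrating, taking the supremum and applying Gronwall's inequality, we arrive at
\be
B^{-1}e^{-Rv}\leq u\leq Ce^{Cv}\,.
\label{eq:ubound}
\ee
Together with $r\leq R$, this verifies the continuation criterion, and we have proved (i):

{\em For all initial data of Sec.~\ref{sec:data}, the Einstein-Vlasov equations have a unique smooth
solution of the form~\eqref{eq:metric} on the whole region $v\geq0$, $r\geq r_0$.
It is of BTZ form for $r>R$, so its conformal boundary is the complete half-cylinder $v\geq0$.}

Since $F(v,r_0)\leq0$, no future directed causal curve crosses $r=r_0$ outwards.
Any singularity that forms at smaller radii is therefore invisible from infinity.

\section{Spinning up the BTZ black hole with a cloud of particles\label{sec:spin}}

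\subsection{The distance from extremality}

Integrating $\partial_r\cM=[E]$ and $\partial_r\cJ=[L]$ over the initial cone gives
\be
M=M_0+\int E\,dN\,,\qquad J=J_0+\int L\,dN\,.
\label{eq:sum}
\ee
These relations are exact. To first order in $N$ one may evaluate $E$ on the background, and they
reduce to the shifts found in Ref.~\cite{RC}.

For either sign, \eqref{eq:Mpm} and~\eqref{eq:shell} give
\be
2\dot r=(r\pm z)\big((r\pm j)P\mp\lambda\big)-\frac{m^2}{P}-\cM_\pm P\,.
\ee
On the support of $f_0$ we therefore have
$1/B\leq\max(m,-\dot r)\leq C(|r\pm z|+m+\cM_\pm)$.
As $0\leq\cM_\pm\leq C$ there, it follows that
\be
c\leq(r\pm z)^2+m^2+\cM_\pm\,.
\ee
We integrate this against $dN$ on $v=0$, where $P$ and $e^\beta$ lie between positive constants.
By~\eqref{eq:mono}, the first two terms contribute at most $C(M\pm J)$.
The same equation gives $\cM_\pm\leq e^{-\beta}(M\pm J)$, so the last term contributes at most
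$CN(M\pm J)$. Since $N\leq B$, we obtain (ii):

{\em The total charges are strictly subextremal, with}
\be
M-|J|\geq cN\,.
\label{eq:gap}
\ee

The linear rate is optimal.
If $J_0=M_0$, then~\eqref{eq:sum} gives $M-|J|\leq\int(E-L)\,dN\leq CN$.

\subsection{Capture of the cloud\label{sec:capture}}

We next show that the black hole actually acquires these charges.
Fix a number $\Delta_*$ with $0<\Delta_*\leq M-|J|$.
In this subsection only, constants may depend on $\Delta_*$ as well as on $B$.

Define radii $r_1<r_2<r_+$ by
\be
2r_1^2=M+\frac D3\,,\qquad 2r_2^2=M+\frac{2D}{3}\,.
\ee
Because $D\geq\Delta_*$ and $c\leq M\leq C$, Eqs.~\eqref{eq:FBTZ} and~\eqref{eq:k} give
\be
k(r_1)\geq c\,,\qquad r_2-r_1\geq c\,,\qquad F_{M,J}(r_2)\leq-c\,.
\ee
We measure the amount of matter beyond a radius $r\geq r_h(v)$ by
\be
I(v,r)=\int_r^\infty[1+\cE]\,ds\,.
\ee
The radial equations imply $|\cM-M|+|\cJ-J|\leq CI$.
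We can therefore fix $\eta>0$, depending only on $B$ and $\Delta_*$, such that
\be
I(v,r)\leq\eta\quad\Longrightarrow\quad\Delta(v,r)\geq\frac{\Delta_*}{2}
\quad\text{and}\quad|F(v,r)-F_{M,J}(r)|<|F_{M,J}(r_2)|\,.
\label{eq:eta}
\ee
Since the flow preserves $dN$, summing~\eqref{eq:proper} over all particles gives
\be
\int_0^\infty\cD(v)\,dv\leq C\,,\qquad\text{where}\quad
\cD(v)\equiv\int_{r_h(v)}^\infty\left[\frac{\Delta+|\dot r|}{u}\right]ds\,.
\label{eq:diss}
\ee

We claim that, for any $a\geq r_h(v)$,
\be
I(v,a)\geq\eta\quad\Longrightarrow\quad\cD(v)\geq c\,e^{\beta(v,a)}\,.
\label{eq:key}
\ee
To prove this, choose $b\geq a$ with $I(v,b)=\eta$ and put $\theta=e^{\beta(v,b)}\geq e^{\beta(v,a)}$.
Particles in $r>b$ have $P\geq\theta u$, and $\Delta\geq\Delta_*/2$ by~\eqref{eq:eta}.
If $P\geq1$, then $\cE=\dot r+\mu^2/P\leq C$ by~\eqref{eq:BV}.
If $P<1$, then $\cE\leq C+|\dot r|\leq C+|\dot r|/P$.
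In both cases $1+\cE\leq C+|\dot r|/(\theta u)$.
Moreover, the Cauchy-Schwarz inequality and~\eqref{eq:beta} give
\be
\left(\int_b^\infty[1]\,ds\right)^2\leq\int_b^\infty[u]\,ds\int_b^\infty\left[\frac1u\right]ds
\leq\frac{2}{\theta}\,\frac{2\cD}{\Delta_*}\,.
\ee
Thus $\eta\leq C\sqrt{\cD/\theta}+\cD/\theta$.
This bounds $\cD/\theta$ from below and establishes~\eqref{eq:key}.

The rest of the argument has three steps.

{\em The horizon reaches $r_1$.}
Suppose that $r_h(v)<r_1$ for $0\leq v\leq V$.
Then $F(v,r_2)>0>F_{M,J}(r_2)$, so $I(v,r_2)>\eta$ by~\eqref{eq:eta}.
Equations~\eqref{eq:diss} and~\eqref{eq:key} yield
\be
\int_0^Ve^{\beta(v,r_2)}dv\leq C\,.
\label{eq:lapse}
\ee
On the other hand, $r'\leq e^\beta F/2\leq e^\beta r^2/2$ for $r\geq r_1$.
Inserting this and~\eqref{eq:Sbound} into~\eqref{eq:betav}, we find
\be
\partial_v\beta\geq k(r)-2re^\beta-\frac{r^2}{2}\,\partial_re^\beta\,.
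\ee
We integrate from $r_1$ to $r_2$ and use that $\beta$ is nondecreasing in $r$:
\be
\frac{d}{dv}\int_{r_1}^{r_2}\beta\,dr\geq c-Ce^{\beta(v,r_2)}\,.
\ee
The integral on the left is at least $-C$ at $v=0$ and is never positive.
With~\eqref{eq:lapse} this forces $V\leq C$.
Hence there is a time $V_1\leq C$ such that $r_h(v)\geq r_1$ for all $v\geq V_1$.

{\em The redshift stays bounded.}
Consider a particle which is still in the exterior at some time after $V_1$.
From $V_1$ until that time it has $r>r_1$, and $E\leq C+|\dot r|=C+|r'|u$.
So~\eqref{eq:redshift} gives
\be
u'\leq\big(-k(r_1)+C|r'|\big)u+C\,.
\ee
By~\eqref{eq:BV} and Gronwall's inequality, $u\leq e^{2CR}\big(u(V_1)+C/k(r_1)\big)$.
Times up to $V_1$ are covered by~\eqref{eq:ubound}.
Using also~\eqref{eq:beta}, we conclude that for all $v\geq0$
\be
u\leq C\quad\text{for exterior particles},\qquad e^{\beta(v,r_h(v))}\geq c\,.
\label{eq:uniform}
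\ee

{\em The exterior empties.}
Let ${\cal T}$ be the set of times at which $I(v,r_h(v))\geq\eta$.
By~\eqref{eq:key} and~\eqref{eq:uniform}, $\cD\geq c$ on ${\cal T}$.
Its measure $|{\cal T}|$ is thus at most $C$, by~\eqref{eq:diss}.
At all other times~\eqref{eq:eta} gives $\Delta\geq\Delta_*/2$ throughout the exterior.
If a particle remains in the exterior up to time $V$, then~\eqref{eq:proper}
and~\eqref{eq:uniform} imply
\be
C\geq\int_0^V\frac{\Delta}{u}\,dv\geq c\,(V-|{\cal T}|)\,,
\ee
and so $V\leq C$.

There is therefore a time $v_*$, depending only on $B$ and $\Delta_*$, after which $f=0$ for
$r>r_h(v)$.
By~\eqref{eq:radial}, $\beta=0$, $\cJ=J$ and $F=F_{M,J}$ in that region.
As $F$ vanishes at $r_h$ and is positive beyond it, $r_h=r_+$ for $v\geq v_*$.
In particular $r_+\geq r_0$.

\subsection{The extremal limit}

Finally, we remove the dependence of $v_*$ on $\Delta_*$.
By~\eqref{eq:gap}, the final state can be close to extremality only if the cloud is light.
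For $N\geq N_0$ we may take $\Delta_*=cN_0$.
It is thus enough to bound $v_*$ for $N\leq N_0$, where $N_0>0$ may be chosen as a function of $B$.

Consider first a geodesic of an exact BTZ metric with $M>0$ and $|J|\leq M$, extremality included.
Suppose that it starts in $r\geq r_+$, has $\mu>0$ and satisfies~\eqref{eq:admissible}.
We check that it enters $r<r_+$ at finite $v$ (compare Refs.~\cite{FGS,CMP}).
If it does not, then it stays in $r>r_+$, because $r'<0$ at $r_+$.
Its radius is bounded by the argument leading to~\eqref{eq:BV}.
Since $|j|\leq r$, the equation $u'=u\chi$ gives $-C'u\leq u'\leq C'(1+1/u)$ for some constant $C'$.
The geodesic then exists for all $v$ and $u$ grows at most linearly, so $\tau=\int dv/u$ is
unbounded.
Now put $w=\dot r/\sqrt F$ and $\gamma=\sqrt{\mu^2+w^2}$.
The vacuum case of~\eqref{eq:rddot}, together with~\eqref{eq:sub} and~\eqref{eq:Q}, gives
\be
\dot w=\frac{-r^2\gamma^2+(j\gamma+\sqrt F\lambda)^2}{r\sqrt F}
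\leq-\frac{Q(\gamma)}{r\sqrt F}\leq-\frac{m^2+w^2}{2}\,.
\ee
Because $m>0$ or $w<0$ initially, $w$ diverges at finite $\tau$. This is a contradiction.

Next, consider the set of parameters and initial values $(M,J,m,L,r,u)$ with
\be
|J|\leq M\,,\qquad B^{-2}\leq M\leq R^2\,,\qquad r_+\leq r\leq B\,,\qquad
\max(m,-\dot r)\geq\frac{1}{2B}\,,
\ee
where $\dot r$ is computed in the BTZ metric and $u$, $m$, $L$ obey~\eqref{eq:size}.
This set is compact, and $r_+$ is continuous on it.
By Gronwall's inequality, reaching $r<r_+$ before a given time is stable under small changes of the
parameters and initial values, and under small errors in the equations of motion.
A finite covering then provides $V$ and $\varepsilon>0$, depending only on $B$, with the following
property. Any curve which starts in this set and solves the BTZ version of~\eqref{eq:char} with
error at most $\varepsilon$ cannot remain in $r\geq r_+$ up to time $V$.

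Return to the self-gravitating cloud.
For $0\leq v\leq V$, Eqs.~\eqref{eq:ubound} and~\eqref{eq:beta} keep $u$ and $P$ between positive
constants. Integrating~\eqref{eq:radial} inwards from $R$ gives
\be
|\beta|+|\cJ-J|+|e^\beta F-F_{M,J}|+|S|\leq CN\,.
\ee
If $N_0$ is small enough, the property above applies to every particle that starts in $r\geq r_+$.
Each of them enters $r<r_+$, or leaves through $r_0$, by time $V$.
Decreasing $N_0$ if necessary, \eqref{eq:char} also gives $r'<0$ at $r=r_+$ for $v\leq V$, so no
particle crosses $r_+$ outwards.
At time $V$ the region $r>r_+$ is empty. Hence $r_h(V)=r_+$, and the exterior remains empty
afterwards. This completes the proof of (iii):

{\em There is a time $v_*$, depending only on $B$, such that for $v\geq v_*$ the region $r>r_+$
contains no particles and is exactly the exterior of the subextremal BTZ black hole with
charges~\eqref{eq:sum}.}

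\section{Conclusions}

We have followed the attempt to overspin a BTZ black hole from the initial data to the final state,
without approximation.
Whatever the mass and angular momentum of the cloud, the exterior remains smooth, all the matter is
absorbed in finite time, and a subextremal black hole is left.
An extremal black hole is driven away from extremality by an amount proportional to the number of
particles it absorbs.
Since the final state is again a BTZ black hole, the same conclusions hold after any finite number of
repetitions of the experiment.

Complete absorption relies on three dimensions. Inequality~\eqref{eq:sub} prevents the centrifugal
force from turning a falling particle around, and no gravitational radiation remains once the matter
is gone.
Our proof assumes axisymmetry and a pre-existing weakly trapped circle.
It does not cover outgoing massless particles, which would need a boundary condition at infinity, or
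radial null dust, and it says nothing about the region $r<r_0$.
Removing the symmetry, and treating rotating collapse from a regular center, are natural next steps.

\section*{Appendix: Local existence and consistency}

The reduced system consists of the radial equations~\eqref{eq:radial}, integrated inwards with fixed
$M$ and $J$, and the requirement that $f$ be constant along the curves~\eqref{eq:char}.
Given $f$, the first formula in~\eqref{eq:beta} determines $\beta$. Then $\cJ$, $\omega$, $F$ and $S$
follow by quadratures.

{\em Existence and uniqueness.}
Choose a compact rectangle $K$ in the $(r,u)$ plane, with $u>0$ and one side on $r=r_0$, such that
the support of $f_0$ lies in $K$ and avoids its other three sides.
Let $K'$ be a slightly larger rectangle of the same kind.
Consider the continuous functions $g\geq0$ on $0\leq v\leq T$ which are supported in $K$ and satisfy
$|g-f_0|\leq\varepsilon_0$. They form a complete metric space in the supremum norm.

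The functions $\beta$, $\cJ$, $F$, $S$ built from $g$ are uniformly bounded on $K'$ together with
their first $r$ derivatives, and they depend on $g$ in a Lipschitz manner.
The right hand side of~\eqref{eq:char} is therefore uniformly Lipschitz in $(r,u)$ and in $g$.
Because $F(0,r_0)\leq0$ and $\mu>0$, we can choose $\varepsilon_0$ so that $r'<0$ on the side
$r=r_0$ of $K'$.
For small $T$, curves traced backwards from $K$ then reach $v=0$ without leaving $K'$.

Let $\Phi g$ be the value of $f_0$ at the foot of the curve, and set $\Phi g=0$ outside $K$.
For small $T$ this function vanishes near the other three sides of $K$, and
\be
\|\Phi g-f_0\|_\infty\leq C_0T\,,\qquad
\|\Phi g-\Phi\tilde g\|_\infty\leq C_0T\,\|g-\tilde g\|_\infty\,,
\ee
where $C_0$ also depends on the $C^1$ norm of $f_0$ and on $\nu$.
Thus $\Phi$ is a contraction for small $T$, and its fixed point is a solution.
Any solution with the same data belongs to this space for a short time, which gives uniqueness.

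{\em Smoothness.}
If $f$ has $n\geq0$ bounded continuous derivatives in $(r,u)$, the coefficients of~\eqref{eq:char}
have $n+1$. So does the flow, and hence so does $f$.
By induction $f$ is smooth in $(r,u)$.
Derivatives in $v$ then follow from $\partial_vf+r'\partial_rf+u'\partial_uf=0$.

{\em The curves~\eqref{eq:char} are geodesics.}
Set $Z=\partial_v\beta+S+\frac12[Pr']$. We must show that $Z=0$.
Using~\eqref{eq:radial} and the identity
\be
\chi+u\,\partial_u\chi+\frac{e^{-\beta}\lambda^2}{ru^2}=e^\beta\,\frac{j^2-r^2}{r}\,,
\ee
one finds $\partial_rr'+\partial_uu'=S+\frac12[Pr']-r'\partial_r\beta$. Equivalently,
\be
\partial_ve^\beta+\partial_r(e^\beta r')+\partial_u(e^\beta u')=e^\beta Z\,.
\ee
For the reduced system, Eq.~\eqref{eq:moment} therefore holds with the extra term $Z[X]$ on the
right.
Differentiating $P=e^\beta u$ shows that~\eqref{eq:Pprime} holds with the extra term $ZP$.
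Taking $X=P$, we get
\be
2\,\partial_rZ=\partial_v[P]+\partial_r[Pr']-[P\chi]=2[P]\,Z\,.
\ee
Since $Z$ vanishes outside the cloud, it vanishes everywhere.
So~\eqref{eq:char} are Hamilton's equations for $H$, the function $f$ solves the Vlasov equation,
and $T_{\mu\nu}$ is divergence free.

{\em The remaining Einstein equations.}
We use the classical argument of Ref.~\cite{Bondi}.
The tensor $Y^{\mu\nu}=G^{\mu\nu}-g^{\mu\nu}-\pi T^{\mu\nu}$ is independent of $\phi$, vanishes at
large $r$, and obeys
\be
\partial_\mu\left(re^\beta\,Y^\mu{}_\sigma\right)=\frac12\,re^\beta\,Y^{\mu\nu}\partial_\sigma g_{\mu\nu}\,.
\ee
Equations~\eqref{eq:radial} state that $Y_{\mu r}=0$, or equivalently $Y^{\mu v}=0$.
The component $\sigma=r$ then gives $Y^{\phi\phi}=0$.
The component $\sigma=\phi$ gives $\partial_r(r^3e^\beta Y^{r\phi})=0$, so $Y^{r\phi}=0$.
Lastly, $\sigma=v$ gives $\partial_r(re^{2\beta}Y^{rr})=0$, so $Y^{rr}=0$.
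All the Einstein equations hold. In particular~\eqref{eq:flux} holds, and $F(v,r_0)\leq0$ persists.

{\em Continuation.}
Suppose that $r$, $u$ and $1/u$ are bounded on the support of $f$ for $0\leq v<T<\infty$.
No curve enters through $r_0$, so $f\leq\sup f_0$.
The induction used for smoothness then bounds every derivative of $f$ uniformly up to $T$.
The solution extends smoothly to $v=T$, with $F(T,r_0)\leq0$.
The local construction did not use~\eqref{eq:admissible}, so it can be restarted from there.

\end{document}
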